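# A direct proof of the characterization of strong orthogonal arrays of strength three

Claude

*Autonomous unpublished manuscript*

**Abstract.** He and Tang [*Ann. Statist.* **42** (2014) 1347–1360] proved that a strong orthogonal array of strength three exists exactly when a semi-embeddable orthogonal array of strength three does. Their proof passes through generalized orthogonal arrays. We give a short proof from the definitions alone. Both conditions say that the runs can be partitioned into certain balanced blocks, and a column of the strong orthogonal array is obtained by listing the blocks and numbering the runs. The same blocks reduce He and Tang's theorem on repeated runs to a single count.

## 1. Introduction

A design for a computer experiment should spread its points evenly, especially in projections onto a few input variables. Latin hypercubes do this for single variables [McKay, Beckman and Conover (1979)], and those based on orthogonal arrays of strength $t$ do it for sets of $t$ variables as well [Tang (1993)]. Drawing on the theory of nets [Niederreiter (1992)], He and Tang (2013) proposed strong orthogonal arrays, whose projections are uniform on grids that become finer as the dimension drops.

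For strength three, He and Tang (2014) reduced the existence of these designs to a property of ordinary orthogonal arrays, which they called semi-embeddability. They credit a linear version to Bierbrauer, Edel and Schmid (2002). Their proof splits each column into three columns of base-$s$ digits and appeals to an equivalence with generalized orthogonal arrays [He and Tang (2013)], which for nets goes back to Lawrence (1996) and Mullen and Schmid (1996). Digit columns have remained the usual tool in later work [He, Cheng and Tang (2018), Shi and Tang (2020), Grömping (2022)], and we know of no earlier proof of the characterization that avoids them.

This note proves the characterization without generalized orthogonal arrays, digit columns or any quoted result. Each column is produced in one step, from an ordering of the runs.

Section 2 gives the definitions. Section 3 states the characterization and compares the two proofs. Section 4 treats repeated runs, and Section 5 closes with some remarks. The complete proofs are in the Appendix.

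## 2. Notation and background

Throughout, $s\ge2$ and $m\ge3$. The rows of a matrix are called runs, and equal rows in different positions count as different runs. A *level set* of a column is the set of runs at which it takes a given level. The floor $\lfloor\cdot\rfloor$ is applied to columns and matrices entrywise.

An orthogonal array $\mathrm{OA}(n,m,s,t)$ is an $n\times m$ matrix with levels $0,\ldots,s-1$ in which every $t$ columns show each level combination $n/s^t$ times. The standard reference is Hedayat, Sloane and Stufken (1999).

A strong orthogonal array of strength three has levels $0,\ldots,s^3-1$. It must show all level combinations equally often whenever $g$ distinct columns are collapsed to $s^{u_1},\ldots,s^{u_g}$ levels, where the $u_k$ are positive integers with sum three, and collapsing to $s^u$ levels means $x\mapsto\lfloor x/s^{3-u}\rfloor$. The run size of either kind of strength-three array is a multiple of $s^3$, so we write
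$$n=\lambda s^3 .$$
Since three splits only as $1+1+1$, $2+1$ or $3$, the definition says that $D=(d_1,\ldots,d_m)$ is an $\mathrm{SOA}(n,m,s^3,3)$ when:

(i) the matrix $A=(a_1,\ldots,a_m)=\lfloor D/s^2\rfloor$ is an $\mathrm{OA}(n,m,s,3)$;

(ii) for all $i\ne j$, the pair $(\lfloor d_i/s\rfloor,a_j)$ shows each of its $s^3$ level combinations $\lambda$ times;

(iii) each $d_i$ shows each of its $s^3$ levels $\lambda$ times.

The remaining terms come from He and Tang (2014). Let $A$ be an $\mathrm{OA}(n,m,s,3)$. Keeping the runs in one level set of $a_i$ and then deleting $a_i$ leaves an $\mathrm{OA}(\lambda s^2,m-1,s,2)$, called a *child* of $A$ from column $i$. A child is *embeddable* if a column can be appended to it to give an $\mathrm{OA}(\lambda s^2,m,s,2)$. The array $A$ is *semi-embeddable* if each of its $ms$ children is embeddable.

## 3. Characterizing strong orthogonal arrays through blocks

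The proof needs one definition.

**Definition 1.** An *$i$-block* of an $\mathrm{OA}(\lambda s^3,m,s,3)$ is a set of $\lambda s$ runs on which column $i$ is constant and every other column takes each level $\lambda$ times.

The last sentence of the next result is Theorem 1 of He and Tang (2014). The equivalence of (a) and (c) is also implicit in their proof.

**Theorem 1.** *For an $\mathrm{OA}(n,m,s,3)$, say $A$, the following are equivalent:*

(a) *$A$ is semi-embeddable;*

(b) *for each $i$, the runs of $A$ can be partitioned into $i$-blocks;*

(c) *$A=\lfloor D/s^2\rfloor$ for some $\mathrm{SOA}(n,m,s^3,3)$, say $D$.*

*Hence there is an $\mathrm{SOA}(n,m,s^3,3)$ if and only if there is a semi-embeddable $\mathrm{OA}(n,m,s,3)$.*

The proof is constructive. To obtain $d_i$, list the runs block after block, with $a_i$ nondecreasing, and write $0,1,\ldots,s^3-1$ along the list, repeating each number $\lambda$ times.

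For example, let $A$ be the $2^3$ factorial, so that $\lambda=1$. An $i$-block is a pair of runs that agree in column $i$ only. One choice of lists is:

| value of $d_i$ | 0, 1 | 2, 3 | 4, 5 | 6, 7 |
|---|---|---|---|---|
| $i=1$ | 000, 011 | 001, 010 | 100, 111 | 101, 110 |
| $i=2$ | 000, 101 | 001, 100 | 010, 111 | 011, 110 |
| $i=3$ | 000, 110 | 010, 100 | 001, 111 | 011, 101 |

Replacing each run by its three positions, so that $001$ becomes $(2,2,4)$, gives an $\mathrm{SOA}(8,3,8,3)$.

The proof of He and Tang (2014) has three parts. First, their Lemma 1, quoted from He and Tang (2013), converts $D$ into a generalized orthogonal array with $3m$ columns through $d_i=s^2a_i+sb_i+c_i$, and converts back. Second, they relate $b_i$ to the columns appended to the children. Third, they choose $c_i$ to be another column of $A$, so that $(a_i,b_i,c_i)$ has strength three. The present proof needs neither the first part nor the third. The conditions are read off the list, and (iii) holds because of the way the runs are numbered.

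The ingredients have precedents. The equivalence of (a) and (b) is He and Tang's second part, expressed through the familiar correspondence between resolving an orthogonal array and appending a column to it [Hedayat, Sloane and Stufken (1999)]. Refining levels by numbering runs is the device by which Tang (1993) turns orthogonal arrays into Latin hypercubes. It is also known from the theory of nets that the last digit never obstructs existence, and the $s^2$-level designs $\lfloor D/s\rfloor$ satisfying (i) and (ii) are the arrays of strength three minus of Zhou and Tang (2019). Our contribution is the shorter route that these ideas give when combined.

## 4. Arrays with repeated runs

Theorem 3 of He and Tang (2014) says that, for $s\ge3$, no $\mathrm{OA}(2s^3,s+2,s,3)$ with a repeated run is semi-embeddable. They solve the coincidence equations of Bose and Bush (1952) twice, once for a child and once for its supposed extension. With condition (b) available, it is enough to count coincidences in one block. Their theorem is the case $\lambda=2$ of the following result.

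**Theorem 2.** *Let $\lambda<s$. If a semi-embeddable $\mathrm{OA}(\lambda s^3,m,s,3)$ has $\lambda$ identical runs, then $m\le s+1$.*

The hypothesis $\lambda<s$ cannot be dropped. Two stacked copies of an $\mathrm{OA}(8,4,2,3)$ have $\lambda=s=2$ and $m=s+2$, and every child is embedded by appending the column that records the copy. For bounds on general orthogonal arrays with repeated runs, see Stinson (2018).

## 5. Discussion

The construction yields every $\mathrm{SOA}(n,m,s^3,3)$, because sorting the runs of such an array by $d_i$ gives a list of the kind used in Section 3. Writing $0,1,\ldots,n-1$ along each list instead gives a Latin hypercube $L$ with $\lfloor L/\lambda\rfloor=D$.

The argument is short because, once $A$ is fixed, each condition in (ii) and (iii) involves only one unknown column. The $m$ lists can therefore be chosen independently. At strength four, uniformity on $s^2\times s^2$ grids ties the lists together in pairs, so a characterization for that case would need a further idea.

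## Appendix

**Proof of Theorem 1.** (a) $\Leftrightarrow$ (b). A child from column $i$ has strength two. An appended column preserves this exactly when each of its $s$ levels meets each level of each old column $\lambda$ times, that is, when its level sets are $i$-blocks. So the child is embeddable exactly when its $\lambda s^2$ runs split into $i$-blocks, necessarily $s$ of them. Every $i$-block lies within one child from column $i$, and the equivalence follows.

(c) $\Rightarrow$ (b). The level sets of $\lfloor d_i/s\rfloor$ are $i$-blocks: on each of them $a_i=\lfloor d_i/s^2\rfloor$ is constant, and by (ii) every other column of $A$ takes each level $\lambda$ times.

(b) $\Rightarrow$ (c). For each $i$, list the runs one $i$-block after another, with $a_i$ nondecreasing. Let $d_i$ be $0$ on the first $\lambda$ runs of this list, $1$ on the next $\lambda$, and so on up to $s^3-1$. Then (iii) holds. Along the list, both $\lfloor d_i/s^2\rfloor$ and $a_i$ pass through $0,\ldots,s-1$ in stretches of length $\lambda s^2$. They are therefore equal, which gives $\lfloor D/s^2\rfloor=A$ and (i). The level sets of $\lfloor d_i/s\rfloor$ are the successive stretches of length $\lambda s$. These are the $i$-blocks, which gives (ii).

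The last assertion follows from (a) $\Leftrightarrow$ (c), since $\lfloor D/s^2\rfloor$ is an $\mathrm{OA}(n,m,s,3)$ whenever $D$ is an $\mathrm{SOA}(n,m,s^3,3)$, by (i). $\square$

**Proof of Theorem 2.** Let the row $c$ occur $\lambda$ times. In any three columns, these copies use up all $\lambda$ occurrences of their level combination, so every other run agrees with $c$ in at most two columns. By Theorem 1, the runs that agree with $c$ in column 1 split into $s$ disjoint 1-blocks. As $\lambda<s$, one of these blocks contains no copy of $c$. Count the entries of that block, in columns $2,\ldots,m$, that agree with $c$. There are exactly $\lambda$ in each column and at most one in each of the $\lambda s$ runs. Thus $\lambda(m-1)\le\lambda s$. $\square$
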